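\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\nb}{\bar\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\osp}{\mathfrak{osp}(1|4)}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\begin{document}

\title{Off-shell prepotentials and actions for supergravity\\ and higher-spin perturbations\\ of the $AdS_5$ superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unconstrained prepotentials and a gauge-invariant off-shell action are constructed for linearized supergravity on the five dimensional anti-de Sitter superspace, with the whole $SU(2,2|1)$ symmetry manifest. The construction is carried out at once for the massless multiplets $(s,s-\frac12,s-\frac12,s-1)$ of every integer spin $s\geq2$. It is shown that all auxiliary fields are eliminated algebraically, leaving the Fronsdal and Fang--Fronsdal actions on $AdS_5$.
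\end{abstract}

pacs 04.65.+e

\section{Introduction}

A superfield treatment of the bulk side of the $AdS_5/CFT_4$ correspondence \cite{Maldacena} needs prepotentials for the fluctuations of five dimensional ${\cal N}=1$ supergravity, together with an action for them. The nonlinear superspace constraints are well understood \cite{KT2,BKNT}. Ovalle \cite{Ovalle} studied linearized constraints using complex spinors with no $SU(2)$ index, and expressed several pieces of the supervielbein, the semi-prepotentials, through the superfields $H_\alpha{}^a$ and $H_b{}^a$. In that work the background is flat, $H_\alpha{}^a$ is still subject to differential conditions, and no action is given.

The flat problem has since been solved. A linearized action with four manifest supercharges was already available \cite{LLP}. Buchbinder, Kuzenko and Samsonov \cite{BKS}, building on the four dimensional models of \cite{BIZ}, found unconstrained prepotentials and actions with all eight supercharges manifest, for supergravity and for every higher integer spin. Their models have recently been used to generate massive multiplets in four dimensions \cite{Zaigraev}.

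Less is known on anti-de Sitter backgrounds. In four dimensions there are actions for linearized ${\cal N}=2$ supergravity \cite{BK} and, in ${\cal N}=1$ superfields, for ${\cal N}=2$ higher spins \cite{GKS}. Even there, the AdS analogues of the analytic prepotentials are listed as an open problem in \cite{BI}. In five dimensions, matter and vector multiplets on the superspace $AdS^{5|8}$ were described in \cite{KT1}, and supersymmetric higher spins were treated in components in \cite{AV}. To our knowledge, no quadratic off-shell action in terms of prepotentials on $AdS^{5|8}$ has been given for spin two or higher. This paper supplies one for every integer $s\geq2$.

The obstacle is that analytic superfields on $AdS^{5|8}$ must be Lorentz scalars \cite{KT1}, whereas the flat prepotentials carry Lorentz indices. The spinor derivatives that define analyticity generate the superalgebra $\osp$. We therefore let the prepotential take values in a representation of this superalgebra and twist the analyticity condition accordingly. Gauge invariance then follows from the orthogonality of the eigenspaces of a Casimir operator. The expansion in an auxiliary complex variable, the splitting of the gauge parameter and the kernel of the action are those of the vector multiplet in projective superspace \cite{LR,Kuzenko}. The flat limit of our constraint is the projective counterpart of the one in \cite{BKS}.

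The result is stated in Section 3 and proved in Sections 3 to 6. In Section 7 the spin two prepotential is related to the variables of \cite{Ovalle}.

\section{Superspace geometry: complex spinors in $AdS_5$}

The background is $AdS^{5|8}=SU(2,2|1)/(Spin(1,4)\times U(1))$. Superfields are regarded as functions on the supergroup, covariant under the stabilizer. The covariant derivatives, the Lorentz generator $M_{\alpha\beta}=M_{\beta\alpha}$ and the $U(1)$ generator $J$ are then left-invariant vector fields. The spinor metric is $\Omega_{\alpha\beta}=-\Omega_{\beta\alpha}$, with $\Omega^{\alpha\beta}\Omega_{\alpha\gamma}=\delta^\beta_\gamma$. The vector derivative $\nabla_a$ is also written as an antisymmetric traceless $\nabla_{\alpha\beta}$. The algebra is
\begin{gather}
\{\nabla_\alpha,\nabla_\beta\}=\{\nb_\alpha,\nb_\beta\}=0,\qquad
[J,\nabla_\alpha]=-\nabla_\alpha,\qquad [J,\nb_\alpha]=\nb_\alpha,\nonumber\\
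T_{\alpha\beta}\equiv\{\nabla_\alpha,\nb_\beta\}=\nabla_{\alpha\beta}+\tfrac m2M_{\alpha\beta}+\tfrac{3m}4\Omega_{\alpha\beta}J,\label{alg}\\
[T_{\alpha\beta},\nabla_\gamma]=m(\Omega_{\gamma\beta}\nabla_\alpha-\Omega_{\alpha\beta}\nabla_\gamma),\qquad
[T_{\alpha\beta},\nb_\gamma]=m(\Omega_{\gamma\alpha}\nb_\beta+\Omega_{\alpha\beta}\nb_\gamma),\nonumber
\end{gather}
with $[M_{\alpha\beta},\nabla_\gamma]=\Omega_{\gamma\alpha}\nabla_\beta+\Omega_{\gamma\beta}\nabla_\alpha$, and the same for $\nb_\gamma$. Up to normalization, this is the algebra of \cite{KT1} in the basis where $J$ is diagonal. The constant $m>0$ is proportional to the inverse radius, and $m=0$ gives flat superspace. Covariant derivatives may be integrated by parts against the invariant measure $d^{5|8}z\,E$. Boundary terms are discarded throughout.

For a nonzero complex number $w$ define
\begin{equation}
d_\alpha=w^{-1}\nabla_\alpha+w\nb_\alpha,\qquad \{d_\alpha,d_\beta\}=mM_{\alpha\beta}.
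\end{equation}
For $m=1$ the operators $d_\alpha$ and $M_{\alpha\beta}$ span $\osp$. We introduce odd matrices $q_\alpha$ that generate a second copy of it,
\begin{equation}
[\{q_\alpha,q_\beta\},q_\gamma]=\Omega_{\gamma\alpha}q_\beta+\Omega_{\gamma\beta}q_\alpha,\qquad
q^2\equiv\Omega^{\alpha\beta}q_\alpha q_\beta .
\end{equation}
They anticommute with the spinor derivatives and with all other odd quantities.

Put $n=s-1\geq1$. The $q_\alpha$ will act on the irreducible module $V=V_0\oplus V_1$ with the following Lorentz content (see the Appendix). The even part is $V_0=V_+\oplus V_-$, where $V_+$ and $V_-$ are the symmetric traceless tensors of ranks $n$ and $n-1$. The odd part $V_1$ consists of the symmetric $\gamma$-traceless tensor-spinors of rank $n-1$. On these spaces
\begin{equation}\label{q2}
q^2|_{V_+}=2n,\qquad q^2|_{V_1}=-1,\qquad q^2|_{V_-}=-2n-4 .
\end{equation}
The module has a nondegenerate bilinear form, symmetric on $V_0$ and antisymmetric on $V_1$, such that $(q_\alpha x,y)=-(-1)^{|x|}(x,q_\alpha y)$. The three summands are orthogonal. Define
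\begin{equation}
\kappa|_{V_+}=1,\qquad \kappa|_{V_1}=0,\qquad \kappa|_{V_-}=-1,\qquad
\langle x,y\rangle\equiv(x,\kappa y).
\end{equation}
The construction rests on the following identity, proved in the Appendix:
\begin{equation}\label{key}
\{q_\alpha,[q_\beta,\kappa]\}=-\Omega_{\alpha\beta}\,(\kappa-n-1).
\end{equation}
On $V_1$, with $A_{\alpha\beta}\equiv q_\alpha\kappa q_\beta$, it reads
\begin{equation}\label{fierz}
A_{\alpha\beta}=A_{\beta\alpha}-(n+1)\Omega_{\alpha\beta},\qquad\text{so that}\qquad
\Omega^{\alpha\beta}A_{\alpha\beta}=-2(n+1).
\end{equation}

Complex conjugation is taken not to reverse the order of factors. It acts by
\begin{equation}
\nabla_\alpha\to B_\alpha{}^\beta\nb_\beta,\qquad \nb_\alpha\to-B_\alpha{}^\beta\nabla_\beta,\qquad J\to-J,\qquad q_\alpha\to iB_\alpha{}^\beta q_\beta .
\end{equation}
Here $B$ is the quaternionic structure of $Spin(1,4)$, with $B^*B=-1$ and its phase fixed by $B\Omega B^T=-\Omega^*$. Since $V$ is determined by its highest weight, the last rule is implemented by an antilinear map of $V$. We normalize this map to square to $+1$ on $V_0$ and to $-1$ on $V_1$, and we take $(\,,)$ to be real with respect to it.

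\section{Perturbation around the $AdS_5$ superspace}

The perturbation is described by a Grassmann-even Laurent polynomial $H=\sum_jH_jw^j$ of arbitrary degree. The superfield $H_j$ takes values in $V_0$ for even $j$ and in $V_1$ for odd $j$, and
\begin{equation}\label{cov}
JH_j=jH_j,\qquad (M_{\alpha\beta}+\{q_\alpha,q_\beta\})H_j=0 .
\end{equation}
The second equation is just Lorentz covariance. Let $\mu$ equal $m$ on $V_0$ and $1$ on $V_1$. We impose the twisted analyticity constraint
\begin{equation}\label{con}
\cD_\alpha H=0,\qquad \cD_\alpha\equiv d_\alpha+q_\alpha\mu,
\end{equation}
which in modes is
\begin{equation}\label{modes}
\nabla_\alpha H_{j+1}+\nb_\alpha H_{j-1}+q_\alpha\mu H_j=0 .
\end{equation}
It is integrable, because $\{\cD_\alpha,\cD_\beta\}=m(M_{\alpha\beta}+\{q_\alpha,q_\beta\})$ annihilates $H$. It is also compatible with the reality condition
\begin{equation}\label{real}
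H_j^*=i^{\,j}H_{-j},
\end{equation}
which turns the conjugate of the $j$th equation (\ref{modes}) into $i^{j+1}B$ times the equation for $-j$. For $m>0$ we may set $m=1$ by rescaling the spinor derivatives and the odd modes by $\sqrt m$.

The action is
\begin{equation}\label{action}
\boxed{\;S=\sum_{k\geq1}k\int d^{5|8}z\,E\;\langle H_{-2k},H_{2k}\rangle\;}
\end{equation}
It is real and manifestly $SU(2,2|1)$ invariant. The gauge transformations are
\begin{equation}\label{gauge}
\delta H=\Lambda+\tL,\qquad \Lambda_j=0\ \ (j<-1),\qquad \tL_j=0\ \ (j>1),
\end{equation}
where $\Lambda$ and $\tL$ satisfy (\ref{cov}) and (\ref{con}). For real $H$ they are conjugate, $\tL_j=i^{\,j}\Lambda_{-j}^*$.

\medskip
\noindent\textbf{Main result.} {\it Let $s\geq2$ be an integer and $m>0$.
\begin{enumerate}
\item[(i)] In units $m=1$, the general solution of (\ref{con}) is
\begin{equation}\label{sol}
H=(\cD^2+4)(\cD^2+6)\,U,\qquad \cD^2\equiv\Omega^{\alpha\beta}\cD_\alpha\cD_\beta,
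\end{equation}
where $U$ is an unconstrained superfield with the same charges and indices as $H$.
\item[(ii)] The action (\ref{action}) is invariant under (\ref{gauge}).
\item[(iii)] After an algebraic gauge fixing and the algebraic elimination of finitely many auxiliary fields,
\begin{equation}\label{reduced}
S=a\,S_s+b\,S_{s-1}+c\,S_{s-1/2},\qquad ab>0,\quad c\neq0 .
\end{equation}
Here $S_s$ and $S_{s-1}$ are the Fronsdal actions of real massless fields on $AdS_5$, normalized with the physical sign, and $S_{s-1/2}$ is the Fang--Fronsdal action of a massless Dirac field on $AdS_5$.
\end{enumerate}
Parts (ii) and (iii) also hold in the flat limit $m=0$.}

\medskip
Thus the overall sign of $S$ can be chosen so that neither boson is a ghost. For $s=2$, (\ref{reduced}) is the quadratic action of minimal gauged supergravity around $AdS_5$.

To prove (i), note that $U$ is a singlet of the total Lorentz generator. Under the $\cD_\alpha$ it therefore generates an $\osp$ module of dimension at most $16$. As recalled in the Appendix, a singlet in such a module is a sum of eigenvectors of $\cD^2$ with eigenvalues $0,-4,-6$, and the first of these is annihilated by $\cD_\alpha$. Hence (\ref{sol}) solves the constraint. Conversely, any solution $H$ is obtained from $U=H/24$.

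We also need the free components of $H$. Let a vertical bar denote restriction to the bosonic body. By the Poincar\'e--Birkhoff--Witt theorem, a superfield is specified by freely choosing its ordered spinor derivatives on the body. Replacing $\nabla_\alpha$ by $\cD_\alpha$ is a triangular change of this basis. So we may take as these derivatives $\nb^k\cD^lH|$, with $0\leq k,l\leq4$, antisymmetrized in each group of indices. The $\cD_\alpha$ anticommute up to the total Lorentz generator, so (\ref{con}) says exactly that the components with $l>0$ vanish. The solutions are therefore in one-to-one correspondence with the arbitrary fields
\begin{equation}\label{free}
H^{(k)}_j=\nb_{\alpha_1}\cdots\nb_{\alpha_k}H_j|,\qquad 0\leq k\leq4 .
\end{equation}
All other components follow from (\ref{modes}) as differential expressions, polynomial in $m$.

The action is easily put in tensor notation. Take $\{\gamma_a,\gamma_b\}=2\eta_{ab}$. By Schur's lemma and (\ref{q2}), the tensors can be normalized so that, for $\epsilon\in V_1$,
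\begin{equation}\label{tensor}
(q_\alpha\epsilon)^{a_1\dots a_n}=(\gamma^{(a_1}\epsilon^{a_2\dots a_n)})_\alpha,\qquad
(q_\alpha\epsilon)^{a_1\dots a_{n-1}}=\epsilon_\alpha^{a_1\dots a_{n-1}} .
\end{equation}
By (\ref{q2}) and (\ref{fierz}), $V_+$ and $V_-$ contribute to $\Omega^{\alpha\beta}\langle q_\alpha\epsilon,q_\beta\epsilon'\rangle$ in the ratio $(2n+3):(2n+1)$. Contracting the tensors (\ref{tensor}) directly gives the ratio $\frac{2n+3}{n}:1$. Hence
\begin{equation}
\langle x,y\rangle\ \propto\ x^{a_1\dots a_n}y_{a_1\dots a_n}+\frac{2n+1}{n}\,x^{a_1\dots a_{n-1}}y_{a_1\dots a_{n-1}} .
\end{equation}
For $n=1$ this reproduces the relative factor $3$ of the flat supergravity action of \cite{BKS}, where the Clifford algebra has the opposite sign.

\section{Symmetries and the Wess--Zumino gauge}

Let us prove (ii). Set $m=1$ and define
\begin{equation}
\pair XY=\sum_j\int d^{5|8}z\,E\,(X_{-j},Y_j).
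\end{equation}
Since $(\,,)$ is invariant, $\cD_\alpha$ can be integrated by parts in this pairing, and $\cD^2$ is symmetric. The operator $\kappa$ kills the odd modes, and $J$ kills the zero mode. The variation of (\ref{action}) is therefore
\begin{equation}\label{var}
\delta S=\tfrac12\pair{\kappa H}{J\Lambda}-\tfrac12\pair{\kappa H}{J\tL}.
\end{equation}
From (\ref{alg}) we have $[\cD_\beta,J]=w^{-1}\nabla_\beta-w\nb_\beta$, and so
\begin{equation}\label{J6}
\Omega^{\alpha\beta}\{\cD_\alpha,[\cD_\beta,J]\}=\Omega^{\alpha\beta}(T_{\beta\alpha}-T_{\alpha\beta})=-6J .
\end{equation}
Combining the constraints on $H$ and $\Lambda$ with (\ref{key}) and (\ref{J6}) gives
\begin{equation}
\cD^2H=0,\qquad \cD^2(\kappa-n-1)H=-4(\kappa-n-1)H,\qquad \cD^2J\Lambda=-6J\Lambda .
\end{equation}
The eigenvalues are distinct. Hence $J\Lambda$ is orthogonal to both $H$ and $(\kappa-n-1)H$, and thus to $\kappa H$. The same argument applies to $\tL$, so $\delta S=0$. In terms of the components (\ref{free}) this is an identity polynomial in $m$, so it also holds at $m=0$.

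We now fix the gauge. For the moment the fields are complexified, so that $\Lambda$ and $\tL$ are independent. Equation (\ref{modes}) expresses $\nabla_\alpha H_j$ through lower modes. Consequently a solution whose components (\ref{free}) vanish for $j<-1$ has $H_j=0$ for $j<-1$. The components $\Lambda^{(k)}_j$ with $j\geq-1$ are therefore arbitrary. Exchanging $\nabla$ and $\nb$, the components $\nabla^k\tL_j|$ with $j\leq1$ are arbitrary as well. Repeated use of (\ref{modes}) gives
\begin{equation}
\tL^{(k)}_j=\pm\nabla^k\tL_{j+2k}|+\text{terms with fewer spinor derivatives}.
\end{equation}
Proceed successively for $k=0,\dots,4$. At each step, use $\tL$ to cancel the $H^{(k)}_j$ with $j\leq\min(-2,1-2k)$, and then use $\Lambda$ to cancel those with $j\geq-1$. No differential operator is inverted. The surviving components are those with $1-2k<j<-1$:
\begin{center}
\renewcommand{\arraystretch}{1.35}
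\begin{tabular}{lllcc}
field & component & values & charge & dimension\\ \hline
$\phi_{\alpha\beta}$ & $H^{(2)}_{-2}$ & $V_0\otimes(\mathbf5\oplus\mathbf1)$ & $0$ & $0$\\
$\psi_1^\alpha,\ \psi_2^\alpha$ & $H^{(3)}_{-2},\ H^{(3)}_{-4}$ & $V_0\otimes\mathbf4$ & $1,-1$ & $1/2$\\
$t^\alpha$ & $H^{(3)}_{-3}$ & $V_1\otimes\mathbf4$ & $0$ & $1$\\
$Y_1,\ Y_2,\ Y_3$ & $H^{(4)}_{-2},\ H^{(4)}_{-4},\ H^{(4)}_{-6}$ & $V_0$ & $2,0,-2$ & $1$\\
$\chi_1,\ \chi_2$ & $H^{(4)}_{-3},\ H^{(4)}_{-5}$ & $V_1$ & $1,-1$ & $3/2$
\end{tabular}
\end{center}
Here three antisymmetric spinor indices have been dualized. The even and odd modes of $H$ are assigned dimensions $-1$ and $-1/2$, a spinor derivative has dimension $1/2$, and $m$ has dimension $1$.

The unused parameters are those with $-1\leq j\leq1-2k$. We write them as
\begin{equation}
\xi=\tL_0|,\qquad \epsilon=\tL_1|,\qquad \epsilon'=\tL_{-1}|,\qquad
l_\alpha=L_\alpha|,\quad L_\alpha\equiv\nb_\alpha\tL_{-1}+\tfrac m2q_\alpha\tL_0 .
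\end{equation}
Subtracting them leaves $8\dim V_0=\frac83s(2s^2+1)$ bosonic components and as many fermionic ones. For supergravity this is $48+48$.

To find the residual transformations, write the equations (\ref{modes}) for $\tL$ with $j=2,1,0,-1$:
\begin{gather}
\nb_\alpha\tL_1=0,\qquad \nb_\alpha\tL_0=-q_\alpha\tL_1,\nonumber\\
\nb_\alpha\tL_{-1}=-\nabla_\alpha\tL_1-mq_\alpha\tL_0,\qquad
\nb_\alpha\tL_{-2}=-\nabla_\alpha\tL_0-q_\alpha\tL_{-1}.
\end{gather}
Together with (\ref{alg}) and (\ref{cov}) they give
\begin{align}
\nb_\alpha\nb_\beta\tL_{-2}
&=-T_{\beta\alpha}\tL_0+q_\alpha\nabla_\beta\tL_1+q_\beta\nb_\alpha\tL_{-1}\nonumber\\
&=\nabla_{\alpha\beta}\tL_0-q_\alpha L_\beta+q_\beta L_\alpha .\label{two}
\end{align}
Since $\Lambda_{-2}=0$, we obtain, exactly in $m$,
\begin{equation}\label{dphi}
\delta\phi_{\alpha\beta}=\nabla_{\alpha\beta}\xi-q_\alpha l_\beta+q_\beta l_\alpha .
\end{equation}
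Apply $\nb_\gamma$ to (\ref{two}) and use $\nb_\gamma L_\beta=-\nabla_{\beta\gamma}\tL_1+O(m)$. This yields
\begin{equation}\label{dpsi}
\delta\psi_{1\,\alpha\beta\gamma}=-(\nabla_{\alpha\beta}q_\gamma+\nabla_{\beta\gamma}q_\alpha+\nabla_{\gamma\alpha}q_\beta)\,\epsilon+O(m).
\end{equation}
By dimension and charge, the last term is $m$ times an algebraic, Lorentz-covariant expression in $\epsilon$.

Finally, conjugation followed by a return to this gauge preserves dimensions and reverses charges. It therefore acts algebraically on the fields of lowest dimension, namely on $\phi$ modulo the $l$ shift and on $\psi_1\leftrightarrow\psi_2$. It also intertwines their gauge transformations. So (\ref{real}) makes the bosonic gauge fields found below real, and makes $\psi_2$ the conjugate of $\psi_1$.

\section{The auxiliary fields}

After the Berezin integration, the Lagrangian is a covariant bilinear expression in the fields of the table. It is polynomial in $\nabla_a$ and $m$ and has dimension two. Schematically,
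\begin{equation}\label{scheme}
{\cal L}=(t,Y)^2+(t,Y)(\nabla+m)\phi+\phi(\nabla+m)^2\phi+\chi\psi+\psi(\nabla+m)\psi .
\end{equation}
The terms $(t,Y)^2$ and $\chi\psi$ contain neither derivatives nor $m$. They can thus be computed in flat superspace with $x$-independent fields, where $\nabla_\alpha=\partial/\partial\theta^\alpha$ and $\nb_\alpha=\partial/\partial\bar\theta^\alpha$.

Put $G(\zeta)=\sum_kH_{2k}\zeta^k$, $\Psi(\zeta)=\sum_kH_{2k-1}\zeta^k$ and $\eta^\alpha=\bar\theta^\alpha-\zeta\theta^\alpha$. Let $\eta^4$ be the product of the four $\eta^\alpha$, and define $\eta^3_\beta$ by $\eta^\alpha\eta^3_\beta=\delta^\alpha_\beta\eta^4$. Up to the normalization of the components, the solution of (\ref{modes}) in our gauge is
\begin{align}
\Psi&=\zeta^{-1}\eta^3_\alpha t^\alpha+\eta^4\sum_{r=1}^2\zeta^{-r}\chi_r,\nonumber\\
G&=\zeta^{-1}\eta^\alpha\eta^\beta\phi_{\alpha\beta}+\eta^3_\alpha\sum_{r=1}^2\zeta^{-r}\psi_r^\alpha+\eta^4\sum_{r=1}^3\zeta^{-r}Y_r-\theta^\alpha q_\alpha\Psi .
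\end{align}
The Lagrangian of these constant fields is
\begin{equation}
{\cal L}_0=\mathop{\rm Res}_{\zeta=0}\mathop{\rm Res}_{\zeta'=0}\int d^4\theta\,d^4\bar\theta\;\frac{\langle G(\zeta),G(\zeta')\rangle}{(\zeta'-\zeta)^2},
\end{equation}
with the denominator expanded for $|\zeta|<|\zeta'|$. Write $\eta'=\bar\theta-\zeta'\theta$, so that $\theta=(\eta-\eta')/(\zeta'-\zeta)$. The required Berezin integrals are
\begin{gather}
\int\eta^4\eta'^4=(\zeta-\zeta')^4,\qquad
\int\eta^4\,\theta^\alpha\eta'^3_\beta=(\zeta-\zeta')^3\delta^\alpha_\beta,\nonumber\\
\int\theta^\alpha\eta^3_\beta\,\theta^\gamma\eta'^3_\delta=(\zeta-\zeta')^2(\delta^\alpha_\delta\delta^\gamma_\beta-\delta^\alpha_\beta\delta^\gamma_\delta).
\end{gather}
With $\pi(t)\equiv q_\alpha t^\alpha$, taking the residues gives
\begin{align}
{\cal L}_0={}&2\langle Y_1,Y_3\rangle-2\big\langle Y_2-\tfrac12\pi(t),Y_2-\tfrac12\pi(t)\big\rangle+K(t)\nonumber\\
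&+2\langle\psi_2^\alpha,q_\alpha\chi_1\rangle-2\langle\psi_1^\alpha,q_\alpha\chi_2\rangle,\label{L0}\\
K(t)={}&\langle q_\alpha t^\beta,q_\beta t^\alpha\rangle-\tfrac12\langle\pi(t),\pi(t)\rangle .
\end{align}

The form $\langle\,,\rangle$ is nondegenerate on $V_0$, so in the bosonic sector it remains to examine $K$. Set $t^\alpha=\Omega^{\alpha\beta}t_\beta$. By (\ref{fierz}),
\begin{equation}
K(t)=\big(t^\beta,(A_{\alpha\beta}-\tfrac12A_{\beta\alpha})t^\alpha\big)
=\big(t^\beta,\ \tfrac12q_\beta\kappa\,\pi(t)-(n+1)t_\beta\big).
\end{equation}
For $t_\beta=q_\beta x$ with $x\in V_0$ we have $\pi(t)=q^2x$, and $q^2$ is invertible. Hence $\pi$ is onto $V_0$, and $V_1\otimes\mathbf4$ is the direct sum of $\ker\pi$ and these vectors. On $\ker\pi$ the operator in the second slot equals $-(n+1)$. On $q_\beta x$ its eigenvalue is $\frac12\kappa q^2-(n+1)$, which by (\ref{q2}) is $-1$ for $x\in V_+$ and $+1$ for $x\in V_-$. So $K$ is nondegenerate, and $t$ and $Y_r$ are eliminated by their own algebraic equations.

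The fields $\chi_r$ are Lagrange multipliers for the conditions
\begin{equation}
N\psi_r\equiv q_\alpha\kappa\,\psi_r^\alpha=0 .
\end{equation}
The map $N:V_0\otimes\mathbf4\to V_1$ is onto, because by (\ref{fierz}) it sends $\Omega^{\alpha\beta}q_\beta\epsilon$ to $-2(n+1)\epsilon$. Thus the $\chi_r$ equations set the parts of $\psi_r$ complementary to $\ker N$ to zero, and the equations of those parts determine $\chi_r$ algebraically. The terms linear in $\chi_r$ in the identity $\delta S=0$ show that $\delta\psi_r\in\ker N$.

What remains is a gauge-invariant action for $\phi$ and for $\psi_r\in\ker N$, of second and first order respectively.

\section{The physical fields}

We label Lorentz representations by $\mathfrak{sp}(4)$ Young diagrams $[a,b]$, omitting those with a negative entry. A symmetric traceless tensor of rank $r$ is $[r,r]$, and $V_1=[n,n-1]$.

Consider first the bosons. The shift $l\mapsto q_\alpha l_\beta-q_\beta l_\alpha$ in (\ref{dphi}) is injective. Indeed, suppose that $q_\alpha l_\beta=q_\beta l_\alpha$. Then $\Omega^{\alpha\beta}q_\alpha l_\beta=0$. Applying $\Omega^{\gamma\alpha}q_\gamma\kappa$ to both sides of the hypothesis and using (\ref{fierz}) gives $-2(n+1)l_\beta=-(n+1)l_\beta$, so $l=0$.

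The $\Omega$-trace of the shift is $2\pi(l)$. Since $\pi$ is onto, the trace of $\phi_{\alpha\beta}$ can be gauged away. The shifts that remain form $\ker\pi=[n+1,n-1]\oplus[n,n-2]$. Each of these two diagrams occurs exactly once in the space of traceless $\phi_{\alpha\beta}$, which is the sum of
\begin{align}
V_+\otimes\mathbf5&=[n+1,n+1]\oplus[n-1,n-1]\oplus[n+1,n-1],\nonumber\\
V_-\otimes\mathbf5&=[n,n]\oplus[n-2,n-2]\oplus[n,n-2].
\end{align}
By injectivity both are removed. What is left are two symmetric double-traceless tensors, of ranks $s$ and $s-1$. By (\ref{dphi}), each transforms into the symmetrized gradient of its own traceless parameter, the $V_+$ or the $V_-$ part of $\xi$. These are Fronsdal fields.

For the fermions,
\begin{equation}
\ker N=[n+1,n]\oplus[n,n-1]\oplus[n-1,n-2],
\end{equation}
which is the content of a triple-$\gamma$-traceless symmetric tensor-spinor of rank $n$. After dualization, (\ref{dpsi}) and (\ref{tensor}) show that the derivative part of $\delta\psi_1$ is proportional to the pair
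\begin{equation}
\big(\gamma^b\nabla_b\,\gamma^{(a_1}\epsilon^{a_2\dots a_n)},\ \ \gamma^b\nabla_b\,\epsilon^{a_1\dots a_{n-1}}\big).
\end{equation}
The first entry contains the $[n+1,n]$ part of $\nabla\epsilon$ with a nonzero coefficient. The second contains its $[n,n-1]$ and $[n-1,n-2]$ parts with nonzero coefficients. As $\mathbf5\otimes V_1$ is multiplicity free, a rescaling of the three components brings the transformation to the Fang--Fronsdal form
\begin{equation}\label{FF}
\delta\psi_{a_1\dots a_n}=\nabla_{(a_1}\epsilon_{a_2\dots a_n)}+\nu m\,\gamma_{(a_1}\epsilon_{a_2\dots a_n)}
\end{equation}
for some constant $\nu$.

We now use two standard facts. In flat space, gauge invariance fixes the second-order action of a Fronsdal field, and the first-order action of a Fang--Fronsdal field, up to a factor \cite{Fronsdal}. These actions have gauge-invariant extensions to $AdS_5$ \cite{AdSB,AdSF}. No additional terms can be built with the Levi-Civita tensor: the bosonic bilinears cannot saturate five antisymmetric indices, and in the fermionic ones it reduces to gamma matrices. Two-derivative terms cannot mix the ranks $s$ and $s-1$, since their number of indices would be odd. At $m=0$ the reduced action therefore has the form (\ref{reduced}). By dimensional analysis, the constants $a,b,c$ do not depend on $m$.

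These constants are nonzero. To see this, set $m=0$ and let $X_p$ be the space of plane-wave solutions of (\ref{con}) with momentum $p$, modulo gauge transformations, where $p^2\neq0$. By Section 4, $X_p$ is finite dimensional, its charges lie between $-2$ and $2$, and its charge $2$ part is $Y_1$. The supercharges act on $X_p$ as four fermionic oscillators of unit charge. Every nonzero invariant subspace thus contains five consecutive charges, and so contains a nonzero $Y_1$. The action defines a supersymmetric pairing of $X_p$ with $X_{-p}$, whose kernel is an invariant subspace. By (\ref{L0}) this kernel contains no nonzero $Y_1$, so it vanishes. If one of $a,b,c$ were zero, a transverse and traceless (or $\gamma$-traceless) wave of the corresponding field, with the auxiliary fields at their solved values, would be a nonzero element of the kernel. Hence $abc\neq0$.

For the relative sign, take $p$ real and null. The solutions of the field equations modulo gauge transformations consist of the $SO(3)$ spins $s$ and $s-1$ with charge zero, and of two spins $s-\frac12$ with charges $\pm1$. They carry the conserved Hermitian form defined by the action. On the two bosonic multiplets this form is $a$ and $b$ times a positive one. One $SO(3)$ doublet $\bar Q_I$ of charge-raising supercharges has $\{Q_I,\bar Q_{I'}\}$ equal to a nonzero multiple of $\delta_{II'}$, where $Q_I$ is its adjoint.

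The space $R$ of states of charge $-1$ is annihilated by the $Q_I$. The form is definite on $R$, since $R$ is irreducible and $c\neq0$. For $v,v'\in R$, the product of $\bar Q_Iv$ and $\bar Q_{I'}v'$ is a fixed nonzero multiple of $\delta_{II'}$ times the product of $v$ and $v'$. These states therefore span a definite subspace of dimension $4s=(2s+1)+(2s-1)$, which is the whole bosonic space. Hence $ab>0$.

It remains to fix the terms containing $m$. Subtract from the reduced bosonic action the $AdS_5$ actions $aS_s+bS_{s-1}$. The difference is gauge invariant and has at most one derivative, and its leading part is invariant under the flat gauge transformations. Denote the two Fronsdal fields by $\varphi_s$ and $\varphi_{s-1}$, and their traces by a prime. A one-derivative Lagrangian is a combination of
\begin{equation}
\varphi_{s-1}\cdot(\partial\cdot\varphi_s),\qquad \varphi_{s-1}\cdot\partial\varphi_s',\qquad \varphi_{s-1}'\cdot(\partial\cdot\varphi_s'),
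\end{equation}
the last term being absent for $s=2$. Varying $\varphi_s$ with a transverse parameter shows that the first coefficient vanishes. A general parameter with $\varphi_{s-1}$ traceless then removes the second, and the third follows. A term without derivatives cannot be invariant either, because $\delta\varphi$ takes arbitrary values at a point. So the difference is zero.

Similarly, write (\ref{FF}) as $\delta\psi=(\delta_1+\nu m\delta_0)\epsilon$, and the fermionic kinetic operator as $c(D+mX)$. Here $D$ is the covariantized flat operator and $X$ is algebraic. The composition $D\delta_1$ is a pure curvature term $m^2{\cal R}$. Up to an invertible algebraic map, it equals
\begin{equation}
\gamma^b[\nabla_b,\nabla_{(a_1}]\epsilon_{a_2\dots a_n)}\ \propto\ (n+1)\,m^2\,\gamma_{(a_1}\epsilon_{a_2\dots a_n)}\neq0 .
\end{equation}
Gauge invariance requires
\begin{equation}
X\delta_1+\nu D\delta_0=0,\qquad {\cal R}+\nu X\delta_0=0 .
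\end{equation}
The symbol of $\delta_1$ is onto, so the first equation determines $X$ as $\nu$ times a fixed matrix. Since ${\cal R}\neq0$, the second then determines $\nu^2$. The two solutions are the massless Fang--Fronsdal actions on $AdS_5$, with the two possible signs of the mass-like term \cite{AdSF}. This completes the proof of (iii).

\section{Spin two and the semi-prepotentials}

For $s=2$ the prepotential determines a perturbed supergeometry. We obtain it by the splitting argument familiar from projective superspace \cite{LR}. Set $m=1$. The quotient of the complexified isometry algebra by the span of $d_\alpha$ and $M_{\alpha\beta}$ has the basis $\nabla_a,\ w\nb_\alpha,\ J$. By (\ref{J6}) and the Appendix, this ten dimensional $\osp$ module is $V$. Hence $H$ can be read as a vector field
\begin{equation}
{\bf H}=\sum_{j\ \rm even}w^j(G^a_j\nabla_a+G_jJ)+\sum_{j\ \rm odd}w^{j+1}\Psi_j^\alpha\nb_\alpha ,
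\end{equation}
defined modulo $d_\alpha$ and $M_{\alpha\beta}$. The constraint (\ref{con}) states that $[{\bf H},d_\alpha]=f_\alpha{}^\beta d_\beta$ modulo Lorentz generators, for some matrix $f$ even in $w$.

In the terms with $j\leq-3$, replace $w\nb_\alpha$ by the equivalent $-w^{-1}\nabla_\alpha$. Then split ${\bf H}={\bf H}_++{\bf H}_-$, where ${\bf H}_+$ collects the modes $j\geq-1$. The part ${\bf H}_+$ contains only powers $w^{\geq0}$, and ${\bf H}_-$ only powers $w^{\leq-2}$. Split $f$ by powers of $w$ in the same way. Modulo Lorentz generators,
\begin{equation}\label{split}
\delta d_\alpha\equiv[{\bf H}_+,d_\alpha]-(f_+d)_\alpha=-[{\bf H}_-,d_\alpha]+(f_-d)_\alpha .
\end{equation}
The first expression has only powers $w^{\geq-1}$ and the second only powers $w^{\leq-1}$. Therefore $\delta d_\alpha=w^{-1}\delta\nabla_\alpha$, and
\begin{equation}\label{frame}
\delta\nb_\alpha=0,\qquad
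\delta\nabla_\alpha=(\nb_\alpha G^a_{-2})\nabla_a+(\nb_\alpha G_{-2})J+\text{terms in }\nb_\beta .
\end{equation}

For each $w$, (\ref{split}) is an infinitesimal diffeomorphism combined with a change of basis. So the perturbed $d_\alpha$ still close on themselves and on the Lorentz generators. Expanding this statement in $w$ gives the linearized torsion constraints
\begin{equation}
T_{\alpha\beta}{}^c=T_{\alpha\beta}{}^{\bar\gamma}=0,\qquad T_{(\alpha\bar\beta)}{}^c=0,
\end{equation}
and their conjugates. The $\Omega$-trace of $T_{\alpha\bar\beta}{}^c$ is removed by a common rotation $v^a\gamma_a$ of the two spinor derivatives. Its traceless part defines the perturbed vector derivative. We thus also have $T_{\alpha\bar\beta}{}^c\propto(\gamma^c)_{\alpha\beta}$.

The constraints on $T_{\alpha\beta}{}^c$ and $T_{\alpha\bar\beta}{}^c$ are the ones used in \cite{Ovalle} to solve for the vector and tensor semi-prepotentials. Their components in the $\mathbf{35}$ of the Lorentz group contain no semi-prepotential, and remain there as differential conditions on $H_\alpha{}^a$. Equation (\ref{frame}) satisfies these conditions too, on $AdS^{5|8}$, with
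\begin{equation}
H_\alpha{}^a=\nb_\alpha G^a_{-2},\qquad \bar H_\alpha{}^a=0 .
\end{equation}
This is a complex gauge, analogous to the chiral representation in four dimensions. The coefficient of $J$ in (\ref{frame}) plays the role of the central charge connection of \cite{Ovalle}.

\section{Conclusions}

Linearized five dimensional supergravity was formulated off shell on its $AdS_5$ superspace, using complex spinors and the $U(1)$ connection only. The same formulas describe the massless multiplet of every integer spin $s\geq2$. The prepotential takes values in an irreducible $\osp$ module, its constraint is solved by (\ref{sol}), and its action is (\ref{action}). The auxiliary fields were shown to be algebraic, and the remaining fields to have the massless actions of spins $s$, $s-\frac12$ and $s-1$. This extends to anti-de Sitter space the free flat theories of \cite{BKS}.

The results concern the free theory. Interactions, multiplets whose highest spin is half-integer, and the boundary terms needed for holographic correlators were not treated.

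\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

We use the following standard facts about finite dimensional $\osp$ modules \cite{DH,Kac}. They are completely reducible. The irreducible ones, $V(a,b)$, are labelled by integers $a\geq b\geq0$ and are self-dual. Kac's character formula gives their $\mathfrak{sp}(4)$ content,
\begin{equation}
V(a,b)=[a,b]\oplus[a-1,b]\oplus[a,b-1]\oplus[a-1,b-1],
\end{equation}
where pairs that are not Young diagrams are dropped. Let $C$ be the $\mathfrak{sp}(4)$ Casimir, equal to $a(a+4)+b(b+2)$ on $[a,b]$. The quadratic Casimir of $\osp$ is
\begin{equation}\label{cas}
C-q^2=a(a+3)+b(b+1)\qquad\text{on }V(a,b).
\end{equation}
The coefficient of $q^2$ can be checked on $V(1,0)=[1,0]\oplus[0,0]$. There the commutation relations give $q_\alpha q_\beta v=-\Omega_{\alpha\beta}v$ on the singlet $v$, so that $q^2=-4$ on the singlet and $q^2=1$ on the spinor.

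The only irreducible modules containing a Lorentz singlet are $V(0,0)$, $V(1,0)$ and $V(1,1)$. By (\ref{cas}), $q^2$ equals $0$, $-4$ and $-6$ on the respective singlets. Hence, in any finite dimensional module, a singlet with $q^2v=0$ is annihilated by $q_\alpha$, and a singlet with $q^2v=-4v$ obeys
\begin{equation}\label{four}
q_\alpha q_\beta v=-\Omega_{\alpha\beta}v .
\end{equation}

The module used in the text is $V=V(n,n)=[n,n]\oplus[n,n-1]\oplus[n-1,n-1]$. Self-duality provides its invariant form. On the three summands $C$ takes the values $2n^2+6n$, $2n^2+4n-1$ and $2n^2+2n-4$, while $C-q^2=2n^2+4n$. This gives (\ref{q2}).

To prove (\ref{key}), let $\osp$ act on ${\rm End}\,V$ by supercommutators, and consider
\begin{equation}
W\equiv\Omega^{\alpha\beta}\{q_\alpha,[q_\beta,\kappa]\}=q^2\kappa+\kappa q^2-2\,\Omega^{\alpha\beta}q_\alpha\kappa q_\beta .
\end{equation}
The last term vanishes on $V_\pm$. So by (\ref{q2}), $W=4n$ on $V_+$ and $W=4(n+2)$ on $V_-$. On $V_1$ it is a constant by Schur's lemma. This constant is fixed because $W$, being a sum of supercommutators, has zero supertrace. The dimensions are
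\begin{gather}
\dim V_+=\tfrac16(n+1)(n+2)(2n+3),\qquad \dim V_-=\tfrac16n(n+1)(2n+1),\nonumber\\
\dim V_1=\tfrac23n(n+1)(n+2),
\end{gather}
and they satisfy $n\dim V_++(n+2)\dim V_-=(n+1)\dim V_1$. Hence $W=4(n+1)$ on $V_1$, and on all of $V$
\begin{equation}
W=-4(\kappa-n-1).
\end{equation}
Thus $\kappa-n-1$ is a Lorentz singlet of ${\rm End}\,V$ on which $q^2$ acts as $-4$. Equation (\ref{four}) applied to it is precisely (\ref{key}).

\end{document}
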